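\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cs}{\mathcal S}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ls}{\lesssim}
\newcommand{\LP}{L^\Phi_\omega(\rn)}
\newcommand{\hmax}{h^\Phi_{\omega,N}(\rn)}
\newcommand{\hq}{h^{\rho,q,s}_\omega(\rn)}
\newcommand{\hinf}{h^{\rho,\infty,s}_\omega(\rn)}

\begin{document}

\title[Atoms for weighted local Orlicz-Hardy spaces]
{A short proof of the atomic characterization of weighted local Orlicz-Hardy spaces}
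\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B30; Secondary 42B25, 42B35, 46E30}
\keywords{Local weight, local Orlicz-Hardy space, atom, local grand maximal function, convex family of cubes}

\begin{abstract}
Let $\Phi$ be a concave function of strictly lower type $p\in(0,1]$ and let $\omega$ belong to Rychkov's class $A^{\loc}_\infty(\rn)$. D.~Yang and S.~Yang proved that the local Orlicz-Hardy space $h^\Phi_\omega(\rn)$, defined by a grand maximal function, coincides with its atomic counterpart. We give a short proof of this theorem for all admissible parameters, bounded atoms included. A distribution is split into smooth pieces indexed by dyadic cubes $Q$, and the cubes are ordered by inclusion of their dilates $9Q$. A sum of pieces over an order-convex family telescopes at every point, and the atoms are such sums. The proof needs no Whitney cover, no Calder\'on-Zygmund decomposition and no dense subspace. With one further local estimate, it also yields the vertical and nontangential maximal function characterizations.
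\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Local Hardy spaces go back to Goldberg \cite{Go}. Bui \cite{Bui} treated them with Muckenhoupt weights, and Rychkov \cite{Ry} with the larger class $A^{\loc}_\infty(\rn)$, whose members may grow or decay exponentially. For the latter weights an atomic decomposition was found by Tang \cite{Ta}. D.~Yang and S.~Yang \cite{YY} then replaced the power $t^p$ by a concave function $\Phi$ and proved that
\begin{equation}\label{1.1}
\hmax=\hq
\end{equation}
with equivalent quasi-norms \cite[Theorem 5.6]{YY}. The space on the left is defined by a local grand maximal function and the one on the right by atoms. Their results on finite atomic decompositions, on the dual of $\hmax$ and on pseudo-differential operators all rest on \eqref{1.1}.

The proof in \cite{YY} follows the route opened by Coifman \cite{Co} and Latter \cite{La}; see also \cite[Chapter III]{St}. It makes a Calder\'on-Zygmund decomposition at each height $2^k$, by means of Whitney cubes, a smooth partition of unity and polynomial projections. A second family of projections is needed to compare consecutive heights. This gives atoms for a dense subspace, and a limiting argument finishes the proof. The equivalence of several maximal functions \cite[Theorem 3.14]{YY} has to be established beforehand.

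Another route, due to Calder\'on \cite{Ca}, cuts up a reproducing formula according to the level sets of a maximal function; see also Wilson \cite{Wi}. Chen and Tan \cite{CT} use a reproducing formula and square functions for local spaces with Muckenhoupt weights, and obtain $L^q$ atoms with $q<\infty$. The difficulty on this route is to get \emph{bounded} atoms, and the works closest to ours are two that do so. Dekel, Kerkyacharian, Kyriazis and Petrushev \cite{DKKP} treat $H^p(\rn)$. They bound the layer between two level sets by a case analysis, cut the layer along a Whitney cover, and estimate the resulting parts by a second case analysis. Song and Yan \cite{SY} treat $L^2$ functions in Hardy spaces associated with operators, and cut differences of tents along cones over Whitney balls.

In this paper we prove \eqref{1.1} by a simplified form of the second route. We split $f$ into smooth pieces $d_Q$ supported in $3Q$, where $Q$ is dyadic, and order the cubes by inclusion of the dilates $9Q$. The cubes whose triples contain a given point are then comparable as soon as their sizes differ. Consequently, in the sum of the $d_Q$ over an order-convex family, all generations that contribute at this point are complete, except possibly the first and the last. The sum therefore telescopes (Lemma \ref{l4.3}). Since the conditions that define our atoms are monotone for this order, that one lemma bounds every atom. There is no case analysis, no Whitney cover and no overlap estimate, and the construction applies directly to every distribution in the space.

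Several ingredients are borrowed. The identity behind \eqref{4.2} is the one used in \cite{DKKP}. Resolving overlaps by an enumeration, as we do in Lemma \ref{l5.1}, is a device of \cite{DKKP} and \cite{SY}. Convex trees of cubes are familiar from dyadic models, where they give the atomic decomposition of dyadic $H^p$; see \cite[Section 4.1]{AHMTT}. What we add is the use of convexity for the dilated cubes, which lets the dyadic argument run with smooth, overlapping pieces.

Section \ref{s2} collects what we need about weights and Orlicz functions. In Section \ref{s3} we define the spaces and give the standard estimate for atoms. Section \ref{s4} contains the telescoping lemma, and Section \ref{s5} the proof of \eqref{1.1}; see Theorem \ref{t5.2}. Section \ref{s6}, which is not needed for \eqref{1.1}, recovers \cite[Theorem 3.14]{YY} as well. No result of \cite{YY} or \cite{Ta} is used. Apart from textbook real analysis, the proofs rely only on one elementary fact about local weights, stated in Section \ref{s2.1}.

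We close with notation. We write $A\ls B$ if $A\le CB$, where $C$ depends only on the fixed parameters, and $A\sim B$ if $A\ls B\ls A$. Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $tQ$ is the closed concentric cube of side $t\ell(Q)$. The half-open dyadic cubes of side $2^{-j}$ form the \emph{generation} $\cq_j$, and $\cq=\bigcup_{j\ge0}\cq_j$. We put $|x|_\infty=\max_i|x_i|$ and $\omega(E)=\int_E\omega$. For $\phi\in\cd(\rn)=C^\infty_c(\rn)$, let
\[
\phi_t=t^{-n}\phi(\cdot/t),\qquad \phi_{(j)}=\phi_{2^{-j}},\qquad
\|\phi\|_{C^k}=\max_{|\alpha|\le k}\|\partial^\alpha\phi\|_\infty .
\]

\section{Preliminaries}\label{s2}

This section fixes the assumptions on $\omega$ and $\Phi$, which remain in force throughout, and records two standard maximal inequalities with their proofs.

\subsection{Local weights}\label{s2.1}

\begin{definition}\label{d2.1}
Let $r\in(1,\infty)$. A locally integrable, almost everywhere positive function $\omega$ belongs to $A^{\loc}_r(\rn)$ if
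\[
\sup_{\ell(Q)\le1}\Big(\frac1{|Q|}\int_Q\omega\Big)\Big(\frac1{|Q|}\int_Q\omega^{-1/(r-1)}\Big)^{r-1}<\infty .
\]
The union of these classes is $A^{\loc}_\infty(\rn)$, and $q_\omega=\inf\{r>1:\omega\in A^{\loc}_r(\rn)\}$.
\end{definition}

This description of $A^{\loc}_\infty(\rn)$ agrees with the one in \cite{YY}; see \cite[Lemma 1.3]{Ry}. Fix $\omega\in A^{\loc}_\infty(\rn)$. The fact that we quote is \cite[Remark 1.5]{Ry}: \emph{the supremum in Definition \ref{d2.1} stays finite when $\ell(Q)\le1$ is replaced by $\ell(Q)\le L$, for any $L<\infty$.} Thus, for $r\in(q_\omega,\infty)$ and $\ell(Q)\le L$, H\"older's inequality gives
\begin{equation}\label{2.1}
\Big(\frac1{|Q|}\int_Q|g|\Big)^r\ls\frac1{\omega(Q)}\int_Q|g|^r\omega .
\end{equation}
Taking $g=\chi_P$, we get
\begin{equation}\label{2.2}
\omega(Q)\ls(|Q|/|P|)^r\,\omega(P)\qquad\text{for all cubes }P\subset Q .
\end{equation}
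Let $M_Lg(x)$ be the supremum of $|Q|^{-1}\int_Q|g|$ over the cubes $Q\ni x$ with $\ell(Q)\le L$.

\begin{lemma}\label{l2.2}
If $r\in(q_\omega,\infty)$ and $L\in(0,\infty)$, then $M_L$ is bounded on $L^r_\omega(\rn)$.
\end{lemma}

\begin{proof}
By Vitali's lemma, $\{M_Lg>\lambda\}$ is covered by the dilates $5Q_i$ of disjoint cubes $Q_i$, of side at most $L$, on which $|g|$ has average greater than $\lambda$. By \eqref{2.2} and \eqref{2.1}, $\sum_i\omega(5Q_i)\ls\lambda^{-r}\int|g|^r\omega$. This weak type estimate holds for every $r>q_\omega$, and Marcinkiewicz interpolation with $L^\infty$ gives the lemma.
\end{proof}

\subsection{Orlicz functions}\label{s2.2}

The following is the hypothesis of \cite{YY}.

\medskip
\noindent\textsc{Assumption (A).} The function $\Phi:[0,\infty)\to[0,\infty)$ is continuous, strictly increasing and concave, and $\Phi(0)=0$. There is a largest exponent $p=p_\Phi\in(0,1]$ such that
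\begin{equation}\label{2.3}
\Phi(\lambda t)\le\lambda^p\Phi(t)\qquad\text{for all }\lambda\in(0,1]\text{ and }t\ge0 .
\end{equation}

Concavity makes $\Phi$ subadditive and gives $\Phi(\lambda t)\le\lambda\Phi(t)$ for $\lambda\ge1$. With $\Phi(\infty)=\infty$, put
\[
I(g)=\int_\rn\Phi(|g|)\,\omega,\qquad \|g\|_{\LP}=\inf\{\lambda>0:I(g/\lambda)\le1\}.
\]
By \eqref{2.3}, $I(g)\le C$ with $C\ge1$ implies $\|g\|_{\LP}\le C^{1/p}$. We use this without comment to pass from integral estimates to quasi-norm estimates. Summing a geometric series, we also obtain from \eqref{2.3} that
\begin{equation}\label{2.4}
\sum_{k\in\zz,\ 2^k<t}(t/2^k)^\gamma\,\Phi(2^k)\ls\Phi(t)\qquad\text{if }0\le\gamma<p .
\end{equation}
The last term of this sum is at least $\Phi(t)/2$. Hence the case $\gamma=0$ gives
\begin{equation}\label{2.5}
I(g)\sim\sum_{k\in\zz}\Phi(2^k)\,\omega(\{|g|>2^k\}).
\end{equation}

\begin{lemma}\label{l2.3}
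Let $\theta\in(0,p/q_\omega)$, $L\in(0,\infty)$ and $M_{L,\theta}\,g=[M_L(|g|^\theta)]^{1/\theta}$. Then $I(M_{L,\theta}\,g)\ls I(g)$.
\end{lemma}

\begin{proof}
Choose $r>q_\omega$ with $\theta r<p$. Wherever $M_{L,\theta}\,g>2^{k+1}$, we have $M_L(|g|^\theta\chi_{\{|g|>2^k\}})>(2^\theta-1)2^{k\theta}$. So Lemma \ref{l2.2} yields
\[
\omega(\{M_{L,\theta}\,g>2^{k+1}\})\ls\int_{\{|g|>2^k\}}(|g|/2^k)^{\theta r}\,\omega .
\]
Multiply by $\Phi(2^{k+1})\le2\Phi(2^k)$, sum over $k$, and use \eqref{2.5} and \eqref{2.4}.
\end{proof}

\section{Weighted local Orlicz-Hardy spaces}\label{s3}

We now define the two sides of \eqref{1.1} and prove the easier inclusion. From here on,
\[
s_0=\lfloor n(q_\omega/p-1)\rfloor,\qquad\text{so that}\qquad n+s_0+1>nq_\omega/p .
\]

\begin{definition}\label{d3.1}
Let $\cd_{N,R}$ consist of the $\phi\in\cd(\rn)$ that are supported in $B(0,R)$ and satisfy $\|\phi\|_{C^N}\le1$. For $f\in\cd'(\rn)$, put
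\[
\cg_{N,R}f(x)=\sup\{|\phi_t*f(x)|:\ \phi\in\cd_{N,R},\ 0<t<1\}.
\]
As in \cite{YY}, $\cg_N$ stands for $\cg_{N,R}$ with $R=2^{3(10+n)}$. The space $\hmax$ consists of the $f\in\cd'(\rn)$ for which $\|f\|_{\hmax}=\|\cg_Nf\|_{\LP}$ is finite.
\end{definition}

Replacing $\phi$ by its translate $\phi(\cdot+(y-x)/t)$, we see that
\begin{equation}\label{3.1}
|\phi_t*f(y)|\le\cg_{N,R+a}f(x)\qquad\text{if }\phi\in\cd_{N,R},\ 0<t<1,\ |x-y|\le at .
\end{equation}

\begin{definition}\label{d3.2}
Let $q\in(q_\omega,\infty]$ and let $s\ge s_0$ be an integer. Let $Q$ be a closed cube; when $\omega(\rn)<\infty$, we also allow $Q=\rn$. A \emph{block on $Q$} is a function $b\in L^q_\omega(\rn)$ supported in $Q$ such that, if $Q$ is a cube with $\ell(Q)<1$, then $\int b(x)x^\alpha\,dx=0$ for all $|\alpha|\le s$. Its \emph{size} is
\[
[b]=\omega(Q)^{-1/q}\|b\|_{L^q_\omega(\rn)} .
\]
The space $\hq$ consists of the sums $f=\sum_ib_i$ in $\cd'(\rn)$, where $b_i$ is a block on $Q_i$, at most one $Q_i$ is $\rn$, and $\sum_i\omega(Q_i)\Phi([b_i])<\infty$. The quasi-norm of $f$ is the infimum of the $\lambda>0$ for which some such representation satisfies
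\[
\sum_i\omega(Q_i)\,\Phi([b_i]/\lambda)\le1 .
\]
\end{definition}

\begin{remark}\label{r3.3}
This is the space of \cite[Definitions 3.4 and 3.5]{YY}, with the same quasi-norm. There $\rho(t)=t^{-1}/\Phi^{-1}(t^{-1})$, and an atom (a single-atom, if $Q=\rn$) is a block $a$ with $[a]\le1/\{\omega(Q)\rho(\omega(Q))\}$. A term $\mu a$ enters the quasi-norm through the number $|\mu|/\{\omega(Q)\rho(\omega(Q))\}$. This number is at least $[\mu a]$, and equals it when $a$ has the largest size allowed.
\end{remark}

By H\"older's inequality, $[b]$ is nondecreasing in $q$.

\begin{proposition}\label{p3.4}
Let $q\in(q_\omega,\infty]$, $s\ge s_0$, $N>s_0$ and $R>0$. Then $\|\cg_{N,R}f\|_{\LP}\ls\|f\|_{\hq}$ for all $f\in\hq$.
\end{proposition}

\begin{proof}
We may assume that $q<\infty$. Write $\cg=\cg_{N,R}$ and $L=4R$. If $f=\sum_ib_i$ in $\cd'(\rn)$, then $\cg f\le\sum_i\cg b_i$, and so $I(\cg f)\le\sum_iI(\cg b_i)$. It is therefore enough to show that every block $b$ on $Q$ satisfies
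\begin{equation}\label{3.2}
I(\cg b)\ls\omega(Q)\Phi([b]).
\end{equation}
Since $\cg b\ls M_Lb$, Jensen's inequality, H\"older's inequality and Lemma \ref{l2.2} give
\begin{equation}\label{3.3}
\int_E\Phi(\cg b)\,\omega\le\omega(E)\,\Phi\big(\omega(E)^{-1/q}\|\cg b\|_{L^q_\omega(\rn)}\big)\ls\omega(Q)\Phi([b])
\end{equation}
whenever $E\supset Q$ and $\omega(E)\ls\omega(Q)$. If $Q=\rn$, this is \eqref{3.2}. If $\ell(Q)\ge1$, divide $Q$ into congruent cubes $P$ with $1\le\ell(P)\le2$, and let $E$ be the union of the cubes $(1+2R)P$. Then $\cg b$ vanishes off $E$, and $\omega(E)\ls\omega(Q)$ by \eqref{2.2}. So \eqref{3.2} follows again.

Let $\ell=\ell(Q)<1$. By \eqref{3.3} with $E=2Q$, only the points $x\notin2Q$ remain. Let $\delta>\ell$ be the $|\cdot|_\infty$-distance from $x$ to the center of $Q$. If $\phi\in\cd_{N,R}$, $t<1$ and $\phi_t*b(x)\ne0$, then $\delta\le2Rt\le2R$, and hence $M_L\chi_Q(x)\ge(\ell/2\delta)^n$. By Taylor's formula, the moment conditions and \eqref{2.1},
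\[
|\phi_t*b(x)|\ls t^{-n-s_0-1}\ell^{s_0+1}\|b\|_{L^1}\ls(\ell/\delta)^{n+s_0+1}[b].
\]
Thus $\cg b\ls M_{L,\theta}([b]\chi_Q)$ off $2Q$, where $\theta=n/(n+s_0+1)<p/q_\omega$. Lemma \ref{l2.3} now gives \eqref{3.2}.
\end{proof}

\section{Sums over convex families of cubes}\label{s4}

In this section we split a distribution into pieces indexed by $\cq$ and estimate sums of these pieces.

Fix $s\ge s_0$ and an integer $K\ge s$ with $K>nq_\omega/p$. Fix $\varphi\in\cd(\rn)$, supported in $[-1,1]^n$, with $\int\varphi(x)\pi(x)\,dx=\pi(0)$ for all polynomials $\pi$ of degree at most $K$. (Take a bump $\beta\ge0$ and multiply it by the polynomial that represents $\pi\mapsto\pi(0)$ in the inner product of $L^2(\beta\,dx)$.) For $f\in\cd'(\rn)$ and $j\ge0$, put
\[
u_j=\varphi_{(j)}*f,\qquad f_j=\varphi_{(j)}*u_j,\qquad
F(x)=\sup\{|u_j(y)|:\ j\ge0,\ |x-y|_\infty<2^{4-j}\}.
\]
Then $f_j\to f$ in $\cd'(\rn)$, and $F$ is lower semicontinuous. For $Q\in\cq_j$, define
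\begin{equation}\label{4.1}
d_Q=(\varphi_{(j+1)}-\varphi_{(j)})*\big[\chi_Q\,(u_{j+1}+u_j)\big],\qquad m(Q)=\inf_{9Q}F .
\end{equation}
The function $d_Q$ is supported in $3Q$, and its moments of order at most $K$ vanish. Convolution is commutative, so
\begin{equation}\label{4.2}
\sum_{Q\in\cq_j}d_Q=f_{j+1}-f_j .
\end{equation}
If $x\in9Q$ and $y\in5Q$, then $|x-y|_\infty\le7\cdot2^{-j}<2^{4-(j+1)}$. Hence $|u_j|$ and $|u_{j+1}|$ are at most $m(Q)$ on $5Q$, and therefore
\begin{equation}\label{4.3}
|d_Q|+|f_j|+|f_{j+1}|\ls m(Q)\quad\text{on }3Q,\qquad Q\in\cq_j .
\end{equation}

\begin{definition}\label{d4.1}
A family $\cs\subset\cq$ is \emph{convex} if it contains every $Q\in\cq$ that satisfies $9Q''\subset9Q\subset9Q'$ for some $Q',Q''\in\cs$.
\end{definition}

\begin{lemma}\label{l4.2}
If $P,Q\in\cq$, $\ell(P)<\ell(Q)$ and $3P\cap3Q\ne\emptyset$, then $9P\subset9Q$.
\end{lemma}

\begin{proof}
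Every point of $9P$ is within $|\cdot|_\infty$-distance $6\ell(P)\le3\ell(Q)$ of a point of $3Q$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{l4.3}
Let $\cs$ be convex, and suppose that $m(Q)\le\lambda$ for all $Q\in\cs$. Then, with a constant depending only on $n$ and $\varphi$,
\[
\Big|\sum_{Q\in\cs,\ \ell(Q)\ge2^{-J}}d_Q(x)\Big|\ls\lambda\qquad\text{for all }x\in\rn\text{ and }J\ge0 .
\]
\end{lemma}

\begin{proof}
Only cubes with $x\in3Q$ contribute, and each generation has at most $4^n$ of them. If the sum includes such cubes, let $Q'\in\cq_{j'}$ be a largest and $Q''\in\cq_{j''}$ a smallest one. By \eqref{4.3}, the generations $j'$ and $j''$ contribute $O(\lambda)$.

Let $j'<j<j''$. Every $Q\in\cq_j$ with $x\in3Q$ satisfies $9Q''\subset9Q\subset9Q'$ by Lemma \ref{l4.2}, and so belongs to $\cs$. By \eqref{4.2}, generation $j$ therefore contributes exactly $f_{j+1}(x)-f_j(x)$. These intermediate generations, if there are any, add up to $f_{j''}(x)-f_{j'+1}(x)$. This is $O(\lambda)$ by \eqref{4.3}, applied to $Q''$ and $Q'$.
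\end{proof}

We also need to know that the pieces can be regrouped freely.

\begin{lemma}\label{l4.4}
If $I(F)<\infty$, then every $m(Q)$ is finite, and $\sum_{Q\in\cq}|\langle d_Q,\phi\rangle|<\infty$ for each $\phi\in\cd(\rn)$. Consequently $f=f_0+\sum_{Q\in\cq}d_Q$ in $\cd'(\rn)$, with any order or grouping of the terms.
\end{lemma}

\begin{proof}
The first claim follows from $\omega(Q)\Phi(m(Q))\le I(F)$. In the rest of this proof, constants may depend on $f$ and $\phi$. All $Q\in\cq$ for which $3Q$ meets the support of $\phi$ lie in one fixed cube. For such a $Q$ in $\cq_j$, \eqref{2.2} with $r=Kp/n$ gives $\omega(Q)\gtrsim2^{-jKp}$. Since $\Phi(t)\ge\Phi(1)t^p$ for $t\ge1$, it follows that $m(Q)\ls2^{jK}$. By Taylor's formula, the vanishing moments of $d_Q$ and \eqref{4.3},
\[
|\langle d_Q,\phi\rangle|\ls2^{-j(K+1)}m(Q)|Q|\ls2^{-j}|Q| .
\]
This is summable over the cubes in question. The last claim follows from \eqref{4.2}.
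\end{proof}

\section{Atomic decompositions}\label{s5}

We keep the notation of Section \ref{s4}. To produce atoms, it remains to divide the cubes into convex families.

\begin{lemma}\label{l5.1}
If $f\in\cd'(\rn)$ and $I(F)<\infty$, then $f\in\hinf$ and $\|f\|_{\hinf}\ls\|F\|_{\LP}$.
\end{lemma}

\begin{proof}
By homogeneity, it suffices to write $f$ as a sum of bounded blocks $b_i$ on cubes $Q_i$ with $\sum_i\omega(Q_i)\Phi(\|b_i\|_\infty)\ls I(F)$.

For $k\in\zz$, let
\[
\cf_k=\{Q\in\cq:\ 2^k<m(Q)\le2^{k+1}\}.
\]
A cube that lies in no $\cf_k$ has $m(Q)=0$, and then $d_Q=0$ by \eqref{4.3}. Let $P_{k,1},P_{k,2},\dots$ be the cubes of $\cf_k$ that are maximal under inclusion, listed in any order. They are disjoint subsets of $\{F>2^k\}$. As side lengths are at most $1$, each $Q\in\cf_k$ lies in some $P_{k,i}$, and then $9Q\subset9P_{k,i}$. Thus $\cf_k$ is partitioned into the families
\[
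\cs_{k,i}=\{Q\in\cf_k:\ i\text{ is the least index with }9Q\subset9P_{k,i}\}.
\]

Each $\cs_{k,i}$ is convex. Indeed, let $9Q''\subset9Q\subset9Q'$ with $Q',Q''\in\cs_{k,i}$. Then $m(Q')\le m(Q)\le m(Q'')$, so $Q\in\cf_k$. Moreover, $9Q\subset9Q'\subset9P_{k,i}$. No smaller index works for $Q$, because it would also work for $Q''$.

By Lemma \ref{l4.4}, we may put $b_{k,i}=\sum_{Q\in\cs_{k,i}}d_Q$, and
\begin{equation}\label{5.1}
f=\sum_{Q\in\cq_0}\chi_Qf_0+\sum_{k,i}b_{k,i}\qquad\text{in }\cd'(\rn).
\end{equation}
Letting $J\to\infty$ in Lemma \ref{l4.3}, we get $|\langle b_{k,i},\phi\rangle|\ls2^k\|\phi\|_{L^1}$ for all $\phi\in\cd(\rn)$. So $b_{k,i}$ is a function with $\|b_{k,i}\|_\infty\ls2^k$. It is supported in $9P_{k,i}$. Testing it against functions equal to $x^\alpha$ near $9P_{k,i}$ shows that it inherits the vanishing moments of the $d_Q$. Hence $b_{k,i}$ is a block on $9P_{k,i}$, and \eqref{2.2} and \eqref{2.5} give
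\[
\sum_{k,i}\omega(9P_{k,i})\,\Phi(\|b_{k,i}\|_\infty)
\ls\sum_k\Phi(2^k)\sum_i\omega(P_{k,i})
\le\sum_k\Phi(2^k)\,\omega(\{F>2^k\})\ls I(F).
\]
Finally, for $Q\in\cq_0$ the function $\chi_Qf_0$ is a block on $\overline Q$, since no moments are required when $\ell(Q)=1$. By \eqref{4.3},
\[
\sum_{Q\in\cq_0}\omega(Q)\,\Phi(\|\chi_Qf_0\|_\infty)\ls\sum_{Q\in\cq_0}\omega(Q)\,\Phi(m(Q))\le I(F).\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{t5.2}
Let $\Phi$ satisfy Assumption {\rm(A)}, let $\omega\in A^{\loc}_\infty(\rn)$, and let $q\in(q_\omega,\infty]$. Let $s$ and $N$ be integers with $s\ge s_0$ and $N>s_0$, where $s_0=\lfloor n(q_\omega/p_\Phi-1)\rfloor$. Then
\[
\hq=\hmax
\]
with equivalent quasi-norms. In particular, this space does not depend on $q$, $s$ or $N$.
\end{theorem}

\begin{proof}
Write $\varphi_{(j)}=\phi_t$ with $t=2^{-j-1}$ and $\phi=2^{-n}\varphi(\cdot/2)$. The function $\phi$ is a multiple of an element of $\cd_{N,3\sqrt n}$, and the points $y$ in the definition of $F(x)$ satisfy $|x-y|\le32\sqrt n\,t$. Since $35\sqrt n\le2^{3(10+n)}$, \eqref{3.1} gives $F\ls\cg_Nf$. Together with Lemma \ref{l5.1} and Proposition \ref{p3.4}, this yields
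\begin{equation}\label{5.2}
\|f\|_{\hq}\le\|f\|_{\hinf}\ls\|F\|_{\LP}\ls\|\cg_Nf\|_{\LP}\ls\|f\|_{\hq}
\end{equation}
for every $f\in\cd'(\rn)$, where a quasi-norm is infinite outside its space.
\end{proof}

\begin{remark}\label{r5.3}
(i) Theorem 5.6 of \cite{YY} is the case in which $N>s$ and $N\ge N_{\Phi,\omega}$, for a certain integer $N_{\Phi,\omega}\ge s_0+2$. Its special case $\Phi(t)=t^p$ is due to Tang \cite[Theorem 5.1]{Ta}. Note also that \eqref{5.1} uses no single-atom, even when $\omega(\rn)<\infty$.

(ii) The same argument proves the decomposition of $H^p(\rn)$ treated in \cite{DKKP}. Take $\omega=1$, $\Phi(t)=t^p$ and $f\in H^p(\rn)$, and let $j$ run over $\zz$ in the definitions of $\cq$ and $F$. The global grand maximal function dominates $F$, so $F\in L^p$ and $m(Q)\le|Q|^{-1/p}\|F\|_{L^p}$. Hence $f_j\to0$ uniformly as $j\to-\infty$, and the cubes of each $\cf_k$ have bounded size. For a Schwartz function $\phi$, the sum $\sum_{Q\in\cq_j}|\langle d_Q,\phi\rangle|$ is $O(2^{jn/p}\min\{1,2^{-j(K+1)}\})$, which replaces Lemma \ref{l4.4}. The families $\cs_{k,i}$ then give $f=\sum_{k,i}b_{k,i}$ as before.
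\end{remark}

\section{Maximal function characterizations}\label{s6}

In this section we show that a single test function suffices to define $\hmax$. For $\psi\in\cd(\rn)$ and $f\in\cd'(\rn)$, put
\begin{gather*}
\psi^+f(x)=\sup_{j\ge0}|\psi_{(j)}*f(x)|,\qquad
\psi^*_\triangledown f(x)=\sup_{|x-y|<t<1}|\psi_t*f(y)|,\\
\widetilde\cg_{N,R}f(x)=\sup_{\phi\in\cd_{N,R}}\phi^*_\triangledown f(x).
\end{gather*}
In view of \eqref{5.2}, the task is to control $F$ by $\psi^+f$. We use the absorption argument of Str\"omberg and Torchinsky \cite[Chapter V]{ST}, which Rychkov \cite{Ry} adapted to local weights. We run it on a bounded increasing sequence of cubes, as in the mean value inequality for harmonic functions in \cite{FS}, so that no growth condition on $f$ is needed. For $H^p(\rn)$, the fact that arbitrary distributions may be allowed is due to Uchiyama \cite{Uc}.

\begin{lemma}\label{l6.1}
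Let $\psi,\phi\in\cd(\rn)$ with $\int\psi=1$. There are $\phi^1,\phi^2,\ldots\in\cd(\rn)$, supported in a common cube, such that $\phi=\sum_{l\ge1}\phi^l*\psi_{(l)}$ in $\cd(\rn)$ and $\|\phi^l\|_{C^k}=O(2^{-lA})$ for all $k,A\ge0$.
\end{lemma}

\begin{proof}
Let $T_lg=g-g*\psi_{(l)}$, and put $\phi^1=\phi$ and $\phi^{l+1}=T_l\phi^l$. Step $l$ enlarges the support by $O(2^{-l})$, so the supports stay in one cube. Since $T_lg=\int\psi(y)[g-g(\cdot-2^{-l}y)]\,dy$, we have
\[
\|T_lg\|_{C^k}\le C_0\min\{\|g\|_{C^k},\,2^{-l}\|g\|_{C^{k+1}}\},
\]
where $C_0$ depends only on $\psi$. Use the second bound in the last $\nu$ steps and the first bound in the others. This gives $\|\phi^l\|_{C^k}\le C_0^{l-1}2^{-\nu(l-\nu)}\|\phi\|_{C^{k+\nu}}$ for $l>\nu$, and $\nu$ is arbitrary. Finally, $\sum_{l=1}^J\phi^l*\psi_{(l)}=\phi-\phi^{J+1}$, which tends to $\phi$.
\end{proof}

\begin{lemma}\label{l6.2}
Let $\psi,\phi\in\cd(\rn)$ with $\int\psi=1$, and let $\theta\in(0,1)$. There is $c>0$ such that, for all $f\in\cd'(\rn)$, $y\in\rn$ and $j\ge0$,
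\[
|\phi_{(j)}*f(y)|^\theta\ls2^{jn}\int_{|z-y|_\infty\le2c2^{-j}}[\psi^+f(z)]^\theta\,dz .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l6.1} to $\phi$ and also to $\psi$ itself, and let $[-c,c]^n$ contain the supports of all the resulting functions. After replacing $f$ by a multiple of $f(y+2^{-j}\,\cdot)$, it is enough to prove that $|\phi*f(0)|\ls1$ whenever $\int_B(\psi^+f)^\theta\le1$, where $B=[-2c,2c]^n$.

Let $w_0=\phi*f$ and $w_j=\psi_{(j)}*f$ for $j\ge1$. Put
\[
B_j=\{x:\ |x|_\infty\le2c(1-2^{-j})\},\qquad \tau_j=2^{-jn/\theta}\sup_{B_j}|w_j| .
\]
We have to bound $\tau_0$. Dilating the expansions of Lemma \ref{l6.1} and noting that $B_j+2^{-j}[-c,c]^n=B_{j+1}$, we obtain, for every $A\ge0$,
\[
\sup_{B_j}|w_j|\ls\sum_{l\ge1}2^{-lA}2^{jn}\int_{B_{j+1}}|w_{j+l}|
\le\sum_{l\ge1}2^{-lA}2^{jn}\big(2^{(j+l)n/\theta}\tau_{j+l}\big)^{1-\theta}.
\]
The second step uses $|w_{j+l}|\le|w_{j+l}|^{1-\theta}(\psi^+f)^\theta$ and $B_{j+1}\subset B_{j+l}\subset B$. After division by $2^{jn/\theta}$ the powers of $2^j$ cancel. Thus, for every $A\ge0$, there is a constant $C_A$, independent of $f$ and $j$, with
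\begin{equation}\label{6.1}
\tau_j\le C_A\sum_{l\ge1}2^{-l(A+1)}\tau_{j+l}^{1-\theta}.
\end{equation}

We claim that $\tau_j=O(2^{jA})$ implies $\sup_j\tau_j\le C_A^{1/\theta}$. Indeed, fix $j$ and let $\sigma=\sup_{i\ge0}2^{-iA}\tau_{j+i}$, which is finite. By \eqref{6.1}, for each $i\ge0$,
\[
2^{-iA}\tau_{j+i}\le C_A\sum_{l\ge1}2^{-l}\big(2^{-(i+l)A}\tau_{j+i+l}\big)^{1-\theta}\le C_A\sigma^{1-\theta}.
\]
Hence $\tau_j\le\sigma\le C_A^{1/\theta}$, as claimed.

The distribution $f$ has finite order on each compact set, so $\tau_j=O(2^{jA})$ for some $A$ depending on $f$. By the claim, the sequence $(\tau_j)$ is bounded. We may then apply the claim with $A=0$, which bounds $\tau_0$ independently of $f$.
\end{proof}

\begin{theorem}\label{t6.3}
Let $\Phi$, $\omega$ and $N$ be as in Theorem \ref{t5.2}, let $R>0$, and let $\psi\in\cd(\rn)$ with $\int\psi\ne0$. Let $\mathcal Mf$ be any one of $\psi^+f$, $\psi^*_\triangledown f$, $\cg_{N,R}f$ and $\widetilde\cg_{N,R}f$. Then a distribution $f\in\cd'(\rn)$ belongs to $\hmax$ if and only if $\mathcal Mf\in\LP$, and
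\[
\|\mathcal Mf\|_{\LP}\sim\|f\|_{\hmax}.
\]
\end{theorem}

\begin{proof}
By \eqref{3.1}, and by writing $\psi_{(j)}=(\psi_2)_{2^{-j-1}}$ in the case of $\psi^+f$, we have $\mathcal Mf\ls\cg_{N,R'}f$ for some $R'$. So $\|\mathcal Mf\|_{\LP}\ls\|f\|_{\hmax}$ by Proposition \ref{p3.4} and Theorem \ref{t5.2}.

Conversely, $\eta^+f\ls\mathcal Mf$ for some $\eta\in\cd(\rn)$ with $\int\eta=1$. One may take a multiple of $\psi_{1/2}$ in the first two cases, and in the last two a multiple of $\phi_{1/2}$, where $\phi\in\cd_{N,R}$ and $\int\phi\ne0$. Fix $\theta\in(0,p/q_\omega)$. Lemma \ref{l6.2}, applied with $\eta$ and $\varphi$ in place of $\psi$ and $\phi$, gives $F\ls M_{L,\theta}(\eta^+f)$ with $L=4c+32$. By \eqref{5.2} and Lemma \ref{l2.3},
\[
\|f\|_{\hmax}\ls\|F\|_{\LP}\ls\|\eta^+f\|_{\LP}\ls\|\mathcal Mf\|_{\LP}.\qedhere
\]
\end{proof}

\begin{remark}\label{r6.4}
Taking $R=1$ and $R=2^{3(10+n)}$ gives all the equivalences of \cite[Theorem 3.14]{YY}. For $\Phi(t)=t^p$, characterizations of this kind originate in \cite{Ry}.
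\end{remark}

\end{document}
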